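\documentclass[oneside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Lp}{\mathcal{L}_{\pi}}
\newcommand{\Tp}{\mathcal{T}_{\pi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Th}{\operatorname{Th}^{\mathrm{hu}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Core}{\operatorname{Core}_{\pi}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LU}{\mathrm{LU}}

\begin{document}

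\title{Positive Definability Patterns without Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segel associated with an irreducible h-universal theory $T$ a theory $\Tp$, which describes the definability patterns of types together with the restriction maps. He proved that if $T$ is thick then every model of $\Tp$ maps into every type space, so that $\Tp$ has a core, and he left open whether thickness is necessary. We show that it is not, and replace it by a necessary and sufficient condition. Some hypothesis is needed, and no hypothesis that is invariant under forcing can be exact: for one explicit countable theory, the core exists if and only if the continuum hypothesis fails. We also show that the homomorphic equivalence of all sufficiently saturated type spaces, for arbitrary $T$, is equivalent to a large cardinal principle.
\end{abstract}

\maketitle

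\section{Introduction}

In \cite{Seg}, Segel carries Hrushovski's definability patterns \cite{Hru} over to positive logic. Let $T$ be an irreducible h-universal theory in a language $L$, and let $M$ be a positively closed (pc) model of $T$. The space $S(M)$ of maximal positive types over $M$ is made into a structure in two languages. The language $\mathcal{L}$ records patterns of partial definability, and for it the construction works for every $T$. The language $\Lp$ also has the maps restricting a type to a subtuple of its variables, and it is the subject of this paper. Write $\Tp$ for the union of the h-universal $\Lp$-theories of the spaces $S(M)$. The following is proved in \cite[Theorems 3.19 and 3.23]{Seg}.
\begin{enumerate}
\item \textbf{Common Theory:} If $T$ is semi-Hausdorff (equality of types is type-definable), then every $S(M)$ has h-universal theory $\Tp$.
\item \textbf{Universality:} If $T$ is thick (indiscernibility is type-definable, a weaker condition), then every model of $\Tp$ has a homomorphism into every $S(M)$. Hence $\Tp$ is bounded and has a universal pc model, the core $\Core(T)$.
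\end{enumerate}
Segel shows that the conclusion of (1) can fail for a thick theory. In a footnote to his introduction he leaves open whether thickness is necessary for (2). There is also the opposite question, whether (2) needs any hypothesis at all. We answer both.

We call $T$ \emph{weakly thick} if systems of pattern conditions and indiscernibility conditions satisfy a compactness theorem (Definition \ref{def:weak}). They are not required to be type-definable.

\begin{main}\label{A}
\begin{enumerate}
\item Universality holds for $T$ if and only if $T$ is weakly thick. Every thick theory is weakly thick, and some countable weakly thick theory is not thick.
\item If $T$ is thick and $M$ is positively $|L|^{+}$-saturated, then $S(M)$ has h-universal theory $\Tp$ and retracts onto $\Core(T)$. For countable $L$, the bound $\aleph_1$ cannot be lowered to $\aleph_0$.
\end{enumerate}
\end{main}

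Weak thickness refers to all models of $T$, and one would prefer a syntactic criterion, or no hypothesis. The next theorem shows that no criterion invariant under forcing exists. It also shows that the core cannot be rescued in general by defining it directly as a common retract of the type spaces.

\begin{main}\label{B}
\begin{enumerate}
\item There is a recursively axiomatizable irreducible theory $T$ in a countable language for which the following are equivalent: universality holds; $\Core(T)$ exists; $2^{\aleph_0}>\aleph_1$.
\item There is, in ZFC, a countable irreducible theory $T$ for which $\Core(T)$ does not exist. Moreover, no $\Lp$-structure whose endomorphisms are all embeddings is homomorphically equivalent to all sufficiently saturated type spaces of $T$.
\end{enumerate}
\end{main}

One consequence of universality may still hold for every $T$. Say that $T$ \emph{stabilizes} if some $S(M)$ has a homomorphism into every $S(N)$. Equivalently, the type spaces over all sufficiently saturated pc models are homomorphically equivalent. For an infinite cardinal $\mu$, the principle $\LU(\mu)$ says that every structure in a language of size at most $\mu$ embeds elementarily into a direct limit of $\mu^{+}$-complete ultrapowers of a structure of bounded size (see Definition \ref{def:LU} for the exact form).

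\begin{main}\label{C}
All irreducible theories with $|L|\le\mu$ stabilize if and only if $\LU(\mu)$ holds. This principle follows from the existence of a strong or a strongly compact cardinal above $\mu$, and it implies the existence of a measurable cardinal above $\mu$. One particular countable theory stabilizes if and only if there is a measurable cardinal.
\end{main}

Theorem \ref{A} is proved in Section \ref{sec:weak}, apart from the example that is not thick. That example and Theorem \ref{B} come from a single construction in Section \ref{sec:col}, which turns a colouring problem into a theory whose core exists exactly when the problem is unsolvable in some model. Section \ref{sec:stab} uses the same construction for Theorem \ref{C}.

Several ingredients come from earlier work. Thickness is due to Ben-Yaacov \cite{BY2}, who also gave a theory that is not thick \cite[Example 4.3]{BY1}. Lemmas \ref{lem:two} and \ref{lem:thick} are variants of the lemma of Dobrowolski and Kamsma \cite[Lemma 2.20]{DK} on which Segel's proof rests. Detecting a pair of twins with the same type by means of the restriction maps is the idea of Segel's doubled interval \cite[Section 3.9]{Seg}. Extending types by complete ultrafilters goes back at least to Makkai and Shelah \cite{MS}. Reading a coherent family of ultrafilters off a homomorphism is modelled on Wilson's analysis of Weak Vop\v{e}nka's Principle \cite{Wil}. The combinatorics in Subsection \ref{subsec:ex} is classical and is credited there.

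\section{Positive Patterns --- Preliminaries}

\subsection{Basic Definitions}

We follow \cite[Section 2]{Seg}; see also \cite{Kam}. Languages may have many sorts, all sorts are nonempty, and $|L|$ is the number of formulas. A formula is \textbf{positive} if it is built from atomic formulas using $\wedge,\vee,\exists$, and \textbf{primitive positive} (pp) if $\vee$ is not used. An \textbf{h-universal} (hu) sentence is the negation of a positive sentence. A structure \textbf{continues} into another if it has a homomorphism into it. A homomorphism is an \textbf{immersion} if it also reflects positive formulas.

A model of an hu theory $T$ is \textbf{pc} if all its homomorphisms into models of $T$ are immersions. The theory is \textbf{irreducible} if it is consistent and any two models continue into a common model. It is \textbf{bounded} if the cardinalities of its pc models are bounded. We write $\varphi\perp\psi$ if $T\vdash\neg\exists x(\varphi\wedge\psi)$.

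Types consist of positive formulas, and $a\equiv_A b$ means $\tp(a/A)=\tp(b/A)$. A pc model is \textbf{positively $\kappa$-saturated} if it realizes every finitely satisfiable set of positive formulas in finitely many variables over fewer than $\kappa$ parameters. The following is standard.

\begin{fact}\label{fact:basic}
Let $T$ be irreducible.
\begin{enumerate}
\item The members of any set of models of $T$ continue into a common pc model. All pc models satisfy the same positive sentences. A structure immersed in a pc model is pc.
\item If $M$ is pc, $\varphi$ is positive and $M\nvDash\varphi(a)$, then $M\vDash\psi(a)$ for some positive $\psi\perp\varphi$.
\item For every $\kappa$, every pc model extends to a pc model $\MM$ with the following two properties. Every finitely satisfiable set of fewer than $\kappa$ positive formulas over $\MM$ is realized in $\MM$. If $|A|<\kappa$, then finite tuples with the same type over $A$ are conjugate under $\Aut(\MM/A)$.
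\end{enumerate}
\end{fact}

We realize types in such a monster model $\MM$, with $\kappa$ large relative to the data at hand. The theory is \textbf{thick} if, for each finite tuple of sorts, the indiscernible sequences $(a_n)_{n<\omega}$ of such tuples in pc models are defined by a set of positive formulas.

\begin{fact}[{\cite[Lemma 1.2]{BY1}}]\label{fact:ER}
For every set $A$ there is a cardinal $\lambda$ such that, for every sequence $(a_i)_{i<\lambda}$ of finite tuples of the same sort, some $A$-indiscernible sequence $(b_n)_{n<\omega}$ satisfies $b_0b_1\equiv_A a_ia_j$ for some $i<j$.
\end{fact}

\subsection{Type Spaces}

From now on $T$ is irreducible and $M,N$ denote pc models of $T$.

\begin{defn}[{\cite[Section 3.1]{Seg}}]
The $\Lp$-structure $S(M)$ has a sort $S_x(M)=\{\tp(a/M)\mid a\in\MM^x\}$ for each finite tuple $x$ of variables, taken up to renaming. For positive formulas $\varphi_i(x_i,y)$ and $\alpha(y)$ without parameters it has a relation
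\[
\D_{\varphi_0,\dots,\varphi_{n-1};\alpha}(p_0,\dots,p_{n-1})\iff
\text{for every }c\in\alpha(M)\text{ there is }i<n\text{ with }\varphi_i(x_i,c)\in p_i .
\]
When $y$ is empty we write $\D_\varphi(p)$ for $\varphi\in p$. For each subtuple $x'$ of $x$ it has the restriction map $\pi_{x,x'}$. On types of pairs we call the two restrictions $\pi_0,\pi_1$. Finally, $\Tp=\bigcup_M\Th(S(M))$. We say that \textbf{universality} holds for $T$ if every model of $\Tp$ continues into every $S(M)$.
\end{defn}

All homomorphisms of type spaces below are $\Lp$-homomorphisms.

\begin{fact}[{\cite[Sections 2.3, 3.1 and 4.2]{Seg}}]\label{fact:seg}
\begin{enumerate}
\item Restriction along an embedding $e:M\to N$ is a homomorphism $e^*:S(N)\to S(M)$.
\item $\Tp=\Th(S(N))$ for some $N$.
\item If $\Tp$ is bounded, then it has a pc model $\Core(T)$ into which all its models continue, and every endomorphism of $\Core(T)$ is an automorphism.
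\item For any structure $B$, every model of $\Th(B)$ continues into an ultrapower of $B$.
\end{enumerate}
\end{fact}

As in \cite{Seg}, ``$\Core(T)$ exists'' means that $\Tp$ is bounded. Universality implies this, since a homomorphism from a pc model of $\Tp$ into the space $S(N)$ of (2) is injective. By (2) it also implies that $T$ stabilizes.

\begin{rem}\label{rem:cons}
By (2) and compactness, a set of atomic $\Lp$-sentences with new constants is consistent with $\Tp$ if and only if each of its finite subsets is satisfiable in every $S(M)$.
\end{rem}

\section{Weakly Thick Theories}\label{sec:weak}

\subsection{Basic Definitions}

\begin{defn}\label{def:weak}
Let $(x_i)_{i\in I}$ be any family of variables. For a finite sequence $s$ from $I$ let $x_s$ be the corresponding tuple. A \textbf{system} is a set of conditions of two kinds:
\begin{itemize}
\item \textbf{pattern conditions} $(\varphi(x_s,y);\alpha(y))$, where $\varphi,\alpha$ are positive and have no parameters;
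\item \textbf{sequence conditions} $(x_{s_n})_{n<\omega}$, where the tuples $x_{s_n}$ all have the same sort.
\end{itemize}
A \textbf{solution over $M$} is a family $(a_i)_{i\in I}$ in $\MM$ such that $\varphi(a_s,c)$ holds for each pattern condition and all $c\in\alpha(M)$, and $(a_{s_n})_{n<\omega}$ is $M$-indiscernible for each sequence condition. A system is \textbf{solvable} if it has a solution over every pc model. The theory $T$ is \textbf{weakly thick} if a system is solvable whenever all its finite subsystems are.
\end{defn}

\begin{prop}
Every thick theory is weakly thick.
\end{prop}

\begin{proof}
A sequence $(a_n)$ is $M$-indiscernible if and only if $(a_nm)_{n<\omega}$ is indiscernible for every finite tuple $m$ from $M$. So if $T$ is thick, each condition is expressed over $M$ by a set of positive formulas, and Fact \ref{fact:basic}(3) applies.
\end{proof}

\subsection{Universality and Boundedness}

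The next lemma makes no assumption on $T$.

\begin{lem}\label{lem:two}
Every $M$ has a pc extension $N$ with the following property. If $a\equiv_N b$ are finite tuples, then there is $c$ such that each of the pairs $(c,a)$ and $(c,b)$ begins an $M$-indiscernible sequence.
\end{lem}

\begin{proof}
Take $\lambda$ from Fact \ref{fact:ER} for $A=M$, and let $N\supseteq M$ be positively $(\lambda+|M|)^+$-saturated. Choose $c_i$ in $N$, for $i<\lambda$, realizing $\tp(a/M\cup\{c_j\mid j<i\})$. For $i<j$ we have $c_ic_j\equiv_M c_ia\equiv_M c_ib$. By Fact \ref{fact:ER} and homogeneity, some such pair $(c_i,c_j)$ begins an $M$-indiscernible sequence, and then so do $(c_i,a)$ and $(c_i,b)$.
\end{proof}

\begin{thm}\label{thm:criterion}
Universality holds for $T$ if and only if $T$ is weakly thick.
\end{thm}

\begin{proof}
Assume that $T$ is weakly thick and let $A\vDash\Tp$. For each $\mathfrak a\in A$ take a new tuple of variables $x_{\mathfrak a}$ of the corresponding sort. Form the following system.
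\begin{itemize}
\item For each relation $\D_{\varphi_0,\dots,\varphi_{n-1};\alpha}(\mathfrak a_0,\dots,\mathfrak a_{n-1})$ true in $A$, include the pattern condition $(\bigvee_i\varphi_i(x_{\mathfrak a_i},y);\alpha)$.
\item For each equation $\pi_{x,x'}(\mathfrak a)=\mathfrak b$ true in $A$, take new tuples $w,u_n,v_n$ and include the sequence conditions $(w,x'_{\mathfrak a},u_0,u_1,\dots)$ and $(w,x_{\mathfrak b},v_0,v_1,\dots)$. Here $x'_{\mathfrak a}$ is the subtuple of $x_{\mathfrak a}$ given by $x'$.
\end{itemize}
A finite subsystem comes from a finite part of the atomic diagram of $A$. Given $M$, take $N$ as in Lemma \ref{lem:two}. By Remark \ref{rem:cons}, this finite part is satisfied by some types in $S(N)$. Their realizations satisfy the pattern conditions over $N$, hence over $M$, and the lemma supplies values for $w,u_n,v_n$. So every finite subsystem is solvable, and therefore the whole system is.

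If a solution over $M$ assigns $b_{\mathfrak a}$ to $x_{\mathfrak a}$, then $\mathfrak a\mapsto\tp(b_{\mathfrak a}/M)$ is a homomorphism $A\to S(M)$. It preserves the relations by the pattern conditions. It commutes with the restrictions because the terms of an $M$-indiscernible sequence have the same type over $M$.

Conversely, assume universality, and consider a system in $(x_i)_{i\in I}$ whose finite subsystems are solvable. Take a constant $\xi_s$ of sort $S_{x_s}$ for every nonempty finite sequence $s$ from $I$, repetitions allowed. Let $\Delta$ consist of the following atomic sentences:
\begin{itemize}
\item $\pi(\xi_s)=\xi_t$, whenever $t$ is a subsequence of $s$ and $\pi$ is the corresponding restriction;
\item $\D_{z_k=z_l}(\xi_s)$, whenever the $k$th and $l$th entries of $s$ coincide, where $z$ lists the variables of the sort of $\xi_s$;
\item $\D_{\varphi;\alpha}(\xi_s)$, for each pattern condition $(\varphi(x_s,y);\alpha)$;
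\item $\xi_{s_{n_0}\cdots s_{n_k}}=\xi_{s_0\cdots s_k}$, for each sequence condition $(x_{s_n})$ and all $n_0<\dots<n_k$.
\end{itemize}
A finite part of $\Delta$ is satisfied in any $S(M)$ by $\xi_s=\tp(a_s/M)$, where $a$ is a solution over $M$ of a suitable finite subsystem. Hence $\Delta$ holds in a model of $\Tp$. By universality it is satisfied in any given $S(M)$, say by types $p_s$.

The set $\bigcup_s p_s(x_s)$ is finitely satisfiable. Indeed, if $t$ is the concatenation of finitely many sequences $s$, then by the first two kinds of sentences a realization of $p_t$ gives a well-defined assignment satisfying all these $p_s(x_s)$. Let $a$ realize the union. By maximality $\tp(a_s/M)=p_s$ for all $s$, so the last two kinds of sentences say that $a$ is a solution over $M$.
\end{proof}

\subsection{Common Theory}

We now bound the saturation needed in the thick case. The first lemma is the argument of \cite[Theorem 3.19]{Seg}.

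\begin{lem}\label{lem:pattern}
A system of pattern conditions which has a solution over one pc model is solvable.
\end{lem}

\begin{proof}
Suppose there is no solution over $N$. By compactness there are conditions $(\varphi_j;\alpha_j)$ and tuples $c_j\in\alpha_j(N)$, $j<k$, such that $\exists x\bigwedge_j\varphi_j(x,c_j)$ fails. Then $(c_j)_{j<k}$ satisfies some positive $\psi\perp\exists x\bigwedge_j\varphi_j(x,y_j)$. The sentence $\exists y_0\dots y_{k-1}(\psi\wedge\bigwedge_j\alpha_j(y_j))$ holds in $N$, hence in every pc model $M$. Its witnesses show that there is no solution over $M$.
\end{proof}

Let $\Theta(w,x,z)$ be the set of positive formulas that hold of $(c,a,m)$ whenever $(c,a)$ begins an $m$-indiscernible sequence. It is closed under conjunction, and if $T$ is thick it defines this relation. For $\theta\in\Theta$ put
\[
\delta_\theta(x,x',z)=\exists w\,\bigl(\theta(w,x,z)\wedge\theta(w,x',z)\bigr).
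\]

\begin{lem}\label{lem:thick}
Let $T$ be thick. If $\delta_\theta(a,b,m)$ holds for all finite tuples $m$ from $M$ and all $\theta\in\Theta$, then $a\equiv_M b$. The converse holds if $M$ is positively $|L|^+$-saturated.
\end{lem}

\begin{proof}
For the first claim, compactness gives for each $m$ some $c$ with $\Theta(c,a,m)$ and $\Theta(c,b,m)$. Thus $a\equiv_m c\equiv_m b$.

For the converse it suffices to find $c$ in $M$ with $\theta(c,a,m)$, since $a\equiv_M b$ then gives $\theta(c,b,m)$. Suppose there is none. Choose $c_i$ in $M$, for $i<|L|^+$, realizing the type of $a$ over $m$ and the earlier $c_j$. For each $i$ choose a positive $\psi_i\perp\theta$ with $\psi_i(c_i,a,m)$. Then $\psi_i(c_i,c_j,m)$ holds for $i<j$. One formula $\psi$ occurs as $\psi_i$ for infinitely many $i$. By compactness there are arbitrarily long sequences $(d_i)$ with $\psi(d_i,d_j,m)$ for $i<j$. By Fact \ref{fact:ER}, some $m$-indiscernible sequence $(e_n)$ satisfies $\psi(e_0,e_1,m)$. This contradicts $\theta(e_0,e_1,m)$.
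\end{proof}

\begin{thm}\label{thm:common}
Let $T$ be thick and $M$ positively $|L|^+$-saturated. Then $S(M)$ continues into every $S(N)$, its hu theory is $\Tp$, and $\Core(T)$ is a retract of it.
\end{thm}

\begin{proof}
Form the system of the first half of the proof of Theorem \ref{thm:criterion} for $A=S(M)$, with one change. Replace the two sequence conditions attached to an equation by the pattern conditions $(\delta_\theta(x'_{\mathfrak a},x_{\mathfrak b},z);z=z)$, for all $z$ and $\theta$. By Lemma \ref{lem:thick}, realizations of the types in $S(M)$ form a solution over $M$. By Lemma \ref{lem:pattern} there is a solution over $N$, and by the first part of Lemma \ref{lem:thick} it defines a homomorphism $S(M)\to S(N)$.

Consequently $S(M)\vDash\Tp$, so $\Th(S(M))=\Tp$. By universality and Fact \ref{fact:seg}(3) there are homomorphisms $\Core(T)\to S(M)\to\Core(T)$, and their composite is an automorphism.
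\end{proof}

\begin{example}
Positive $\aleph_0$-saturation does not suffice. We adapt Segel's doubled interval. On $U=2^\omega\times2$, let $E_n$ say that the first coordinates agree below $n$, let $E_n'$ be the complement of $E_n$, and let $W$ relate $(r,i)$ to $(r,1-i)$. Put $T=\Th(U)$.

The space $U$ is compact and the relations are closed, so every model of $T$ continues into $U$ \cite[Section 2.3]{Seg}. An endomorphism of $U$ induces an isometric embedding of $2^\omega$ into itself, necessarily onto, and is bijective on fibres. So it is an automorphism. It follows that $U$ is pc and has no proper pc extension. In particular $T$ is bounded, hence thick \cite[Section 2.4]{Seg}.

Let $Q=D\times2$, where $D\subseteq2^\omega$ is countable and dense. Any finite tuple of $U$ can be moved into $Q$ by an automorphism fixing a given finite subset of $Q$: separate the first coordinates involved by cylinders of a common length, and translate within each cylinder. Hence $Q$ is immersed in $U$, so it is pc, and it is positively $\aleph_0$-saturated. The sentence
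\[
\exists\xi\,\bigl(\D_W(\xi)\wedge\pi_0\xi=\pi_1\xi\bigr)
\]
holds in $S(Q)$, as witnessed by any fibre outside $Q$. It fails in $S(U)$, where all types are realized. So $S(Q)\nvDash\Tp$.
\end{example}

\section{Colouring Theories}\label{sec:col}

\subsection{Basic Definitions}

\begin{defn}
A \textbf{colouring problem} is a triple $(T_0,\mu,\F)$ as follows.
\begin{itemize}
\item $T_0$ is a complete one-sorted first order theory with infinite models. We always take it Morleyized, in a relational language $L_0$, so that every formula is equivalent to an atomic one.
\item $\mu$ is an infinite cardinal.
\item $\F$ is a set of tuples $(\alpha(y);y^1,\dots,y^r)$, where $\alpha$ is an $L_0$-formula, $y$ has length at least $2$, and the $y^l$ are nonempty subtuples of $y$.
\end{itemize}
A \textbf{colouring} of $X\vDash T_0$ is a map $f$ from the nonempty finite tuples of $X$ to $\mu$. It is \textbf{proper} if there are no $(\alpha;y^1,\dots,y^r)\in\F$ and $c\in\alpha(X)$ with $f(c^1)=\dots=f(c^r)$.
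\end{defn}

We attach a theory to each colouring problem. Its models have a second sort, whose elements come in pairs of twins. Each such element gives every tuple from $X$ either a colour or a sign. Twins give the same colours and opposite signs. Thus twins can have the same type over a model only if they colour all of it.

\begin{defn}
The language $L$ has two sorts $X$ and $F$. It has $L_0$ on $X$. It has a unary function $x\mapsto\bar x$ and binary relations $\neq,R,R'$ on $F$. For each $k\ge1$ it has relations $P$, $C_i$, $C_i'$ ($i<\mu$) on $F\times X^k$, where we omit $k$ from the notation. The first order theory $T^\sharp$ says the following.
\begin{enumerate}
\item $X\vDash T_0$; the map $x\mapsto\bar x$ is an involution without fixed points; and $\neq$, $R'$, $C_i'$ are the complements of $=$, $R$, $C_i$.
\item $C_i(x,y)\leftrightarrow C_i(\bar x,y)$, and at most one of $P(x,y)$, $P(\bar x,y)$, $C_i(x,y)$ ($i<\mu$) holds.
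\item $\alpha(y)\wedge\bigwedge_l C_i(x,y^l)\rightarrow C_j'(x,y)$, for all $(\alpha;y^1,\dots,y^r)\in\F$ and $i,j<\mu$.
\item $R(x,x')\rightarrow\neg(C_i(x,y)\wedge C_i(x',y))$, for all $i<\mu$.
\end{enumerate}
Let $T=T(T_0,\mu,\F)$ be the set of hu consequences of $T^\sharp$.
\end{defn}

In a model of $T^\sharp$, a pair $(a,c)\in F\times X^k$ has \textbf{value} $i$ if $C_i(a,c)$, value $+$ if $P(a,c)$, and value $-$ if $P(\bar a,c)$. The values $i<\mu$ are \textbf{colours} and $\pm$ are \textbf{signs}. A model of $T^\sharp$ is \textbf{total} if every pair has a value.

Let $K\vDash T^\sharp$ and let $Z$ be the set of pairs without a value. The involution $(a,c)\mapsto(\bar a,c)$ acts freely on $Z$. Adding to $P$ any transversal of this action gives a total model, which we call a \textbf{completion} of $K$. The identity is a homomorphism from $K$ to any completion.

\subsection{pc Models}

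\begin{lem}\label{lem:glue}
Let $X\vDash T_0$, and let $K_j$ ($j\in J$) be total models with $X^{K_j}\preceq X$. Assume that either
\begin{enumerate}
\item[(a)] the sets $F^{K_j}$ are pairwise disjoint, or
\item[(b)] $J=\{1,2\}$, and $K_1\cap K_2$ is a common substructure of $K_1$ and $K_2$.
\end{enumerate}
Then the $K_j$ are substructures of one total model with first sort $X$.
\end{lem}

\begin{proof}
Let $F$, the involution and $R$ be the unions of those of the $K_j$. A pair $(a,c)$ lying in some $K_j$ keeps its value, and this is unambiguous. Give all other pairs signs, opposite for twins. Then axioms (1) and (2) hold. If $(a,c)$ has a colour, then it lies in some $K_j$ together with all the $(a,c^l)$, so (3) holds.

For (4), suppose that $R(a,a')$ holds in $K_j$ and that $(a,c)$ and $(a',c)$ have the same colour. Then $c$ is not a tuple from $K_j$. In case (a) this is impossible, since $(a,c)$ would have a sign. In case (b) both pairs must lie in the other model. Then $a,a'\in K_1\cap K_2$, and (4) fails in that model.
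\end{proof}

\begin{lem}\label{lem:pc}
\begin{enumerate}
\item Homomorphisms from total models to models of $T^\sharp$ are embeddings.
\item $T$ is irreducible, and its pc models are total models of $T^\sharp$.
\item If $K$ is total, $h:K\to N$ is a homomorphism into a pc model, and $\gamma\in\Aut(K/A)$, then $h(a)\equiv_{h(A)}h(\gamma a)$ for every tuple $a$ from $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Equality and all relations other than $P$ have atomic complements. If $P(a,c)$ fails in a total model, then $(a,c)$ has another value, and homomorphisms preserve values.

(2) By compactness every model of $T$ continues into a model of $T^\sharp$, and so into a total one. Any two total models embed in a third, by completeness of $T_0$ and Lemma \ref{lem:glue}(a). Hence $T$ is irreducible. A pc model $M$ is immersed in a total model $K$, and $X^M\preceq X^K$ by the Tarski--Vaught test. The other axioms, and totality, pass to substructures.

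(3) Two elementary extensions of a model of $T_0$ can be amalgamated disjointly over it. So total models have the amalgamation property, by Lemma \ref{lem:glue}(b). Apply it to $h$ and $h\gamma$, obtaining homomorphisms $g_1,g_2$ from $N$ to a total model with $g_1h=g_2h\gamma$. Both are immersions, so $h(b)$ and $h(\gamma b)$ satisfy the same positive formulas for every tuple $b$. Take $b=am$ with $m$ from $A$.
\end{proof}

\begin{defn}
A type $p=\tp(a/M)$ with $a\in F$ is \textbf{symmetric} if $a\equiv_M\bar a$.
\end{defn}

Symmetry is defined in every $S(M)$ by the pp formula
\[
\Sym(\xi)=\exists\eta\,\bigl(\D_{x_1=\bar x_0}(\eta)\wedge\pi_0\eta=\xi\wedge\pi_1\eta=\xi\bigr),
\]
so homomorphisms of type spaces preserve it.

\begin{lem}\label{lem:sym}
If $p=\tp(a/M)$ is symmetric, then the map $f_p$ sending $c$ to the value of $(a,c)$ is a proper colouring of $X^M$. Every proper colouring of $X^M$ arises in this way.
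\end{lem}

\begin{proof}
A sign at $(a,c)$ would distinguish $a$ from $\bar a$ over $c$. So $f_p$ is a colouring, and it is proper by axiom (3). Conversely, let $f$ be proper. Add to $M$ new twins $a,\bar a$ whose values are given by $f$, and leave $R$ unchanged. The result is a total model, and exchanging the new twins is an automorphism over $M$. Continue this model into a pc model and apply Lemma \ref{lem:pc}(3).
\end{proof}

\subsection{Universality and Boundedness}

\begin{thm}\label{thm:dich}
Let $T=T(T_0,\mu,\F)$.
\begin{enumerate}
\item $T$ is not thick.
\item If some model of $T_0$ has no proper colouring, then universality holds for $T$.
\item If every model of $T_0$ has a proper colouring, then $\Tp$ is unbounded.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Fix $X\vDash T_0$ and an element $c\in X$. For $n<\omega$ let $K_n$ be the total model with first sort $X$, with $F=\{a_k,\bar a_k\mid k<\omega\}$ and with $R=\emptyset$, in which $(a_k,c)$ has value $n$ and $(a_k,d)$ has value $+$ for all other tuples $d$. Every permutation of the indices $k$ gives an automorphism. By Lemma \ref{lem:pc}(3), the sequence $(a_kc)_{k<\omega}$ is indiscernible in a pc extension $N_n$ of $K_n$.

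Suppose a set $\Sigma$ of positive formulas defines indiscernibility. The corresponding sequence $(a_kc)$ in a nonprincipal ultraproduct of the $N_n$ satisfies $\Sigma$, and there the pairs $(a_k,c)$ have no value. Take a completion in which $(a_0,c)$ has value $+$ and $(a_1,c)$ has value $-$, and continue it into a pc model. The sequence still satisfies $\Sigma$ but is not indiscernible.

(2) Let $A\vDash\Tp$ and let $M$ be given. By Lemma \ref{lem:glue} there is a pc model $N\supseteq M$ such that $X^N$ has an elementary substructure with no proper colouring. Then $X^N$ has no proper colouring, so no type over $N$ is symmetric. By Fact \ref{fact:seg}, $A$ continues into an ultrapower $S(N)^{\U}$, and $S(N)$ continues into $S(M)$. It remains to find a homomorphism $S(N)^{\U}\to S(N)$.

Let $\MM$ be a monster model over $N$, and put $K=\MM^{\U}$ and $\Gamma=\Aut(\MM/N)^{\U}$. Then $K\vDash T^\sharp$, and $\Gamma$ acts on $K$ by automorphisms fixing $N$ pointwise. We never have $\gamma a=\bar a$ with $\gamma\in\Gamma$ and $a\in F^K$, since a coordinate in which this equation held would give a symmetric type over $N$. Therefore the involution $(a,c)\mapsto(\bar a,c)$ acts freely on the set of $\Gamma$-orbits of pairs without a value. Choose one orbit out of each two that are exchanged, and add the chosen orbits to $P$. This gives a completion $K'$ on which $\Gamma$ still acts by automorphisms. Let $h$ be a homomorphism over $N$ from $K'$ to a pc model.

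Given $p=[p_t]\in S(N)^{\U}$, choose $a_t\vDash p_t$ in $\MM$, put $a=[a_t]$, and define
\[
H(p)=\tp(h(a)/N).
\]
Two choices of $a$ differ by an element of $\Gamma$, so $H$ is well defined by Lemma \ref{lem:pc}(3). It commutes with restrictions, since a subtuple of $a$ is a valid choice for the corresponding restriction of $p$. Suppose that $\D_{\varphi_0,\dots,\varphi_{n-1};\alpha}(p^0,\dots,p^{n-1})$ holds in $S(N)^{\U}$, let $a^i$ be chosen for $p^i$, and let $c\in\alpha(N)$. By \L o\'s's theorem $K\vDash\bigvee_i\varphi_i(a^i,c)$. This positive formula is preserved by the completion and by $h$. So $H$ is a homomorphism.

(3) Consider the pp formula
\[
\psi(\xi,\zeta)=\Sym(\xi)\wedge\exists\eta\,\bigl(\D_{R}(\eta)\wedge\pi_0\eta=\xi\wedge\pi_1\eta=\zeta\bigr).
\]
If $S(M)\vDash\psi(p,p)$, then $p$ is symmetric and has realizations $a,a'$ with $R(a,a')$. Both give any $c\in X^M$ the colour $f_p(c)$, contrary to axiom (4). Hence $\neg\exists\xi\,\psi(\xi,\xi)$ belongs to $\Tp$.

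Now fix $M$ and $n<\omega$. Composing a proper colouring of $X^M$ with suitable injections $\mu\to\mu$, we get proper colourings $f_0,\dots,f_{n-1}$ with disjoint ranges. Add to $M$ new twins $a_k,\bar a_k$ with values $f_k$. Extend $R$ by relating any two new elements with different indices. This is a total model, and exchanging any one new pair of twins is an automorphism over $M$. In a pc extension, the types $p_k=\tp(a_k/M)$ are therefore symmetric, and $\psi(p_k,p_l)$ holds for $k\ne l$.

By Fact \ref{fact:seg}(2) and compactness, for every $\lambda$ some model of $\Tp$ contains elements $(\xi_k)_{k<\lambda}$ with $\psi(\xi_k,\xi_l)$ for all $k\neq l$. Their images in a pc model of $\Tp$ are distinct. So $\Tp$ is unbounded.
\end{proof}

\subsection{Examples}\label{subsec:ex}

In all three examples $\mu=\omega$ and the language is countable.

\subsubsection{Complete Graphs}

\begin{example}
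Let $T_0$ be the theory of an infinite set and let $\F=\{(y_0\ne y_1;y_0,y_1)\}$. A proper colouring is injective on elements, so an uncountable model has none. By Theorems \ref{thm:dich} and \ref{thm:criterion}, $T(T_0,\omega,\F)$ satisfies universality and is weakly thick, but it is not thick. This completes the proof of Theorem \ref{A}.
\end{example}

\subsubsection{Rectangles}

A \textbf{rectangle} in $Z^2$ is a set $\{a,a'\}\times\{b,b'\}$ with $a\ne a'$ and $b\ne b'$. The following lemma is classical, in the line of work of Sierpi\'nski and Erd\H{o}s (see \cite{KT} for results of this kind). We include the proof.

\begin{lem}\label{lem:rect}
There is a map $g:Z^2\to\omega$ that is constant on no rectangle if and only if $|Z|\le\aleph_1$.
\end{lem}

\begin{proof}
For $Z=\omega_1$, choose injections $e_a:a+1\to\omega$. Put $g(a,b)=2e_a(b)$ if $b\le a$, and $g(a,b)=2e_b(a)+1$ otherwise. An even colour occurs at most once in each row and an odd colour at most once in each column, so $g$ is constant on no rectangle.

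If $|Z|\ge\aleph_2$, fix $B\subseteq Z$ of size $\aleph_1$. For each $a\in Z$ there are $b\ne b'$ in $B$ and $n<\omega$ with $g(a,b)=g(a,b')=n$. Two different elements $a$ give the same triple $(b,b',n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $T_0$ be the theory of independent unary predicates $U_n$, $n<\omega$. It is complete and decidable. Each model $X$ has a map $\rho:X\to2^\omega$ recording which predicates hold, and $2^\omega$ is itself a model, with $\rho$ the identity. For all $n,m$, let $\F$ contain the formula
\[
\bigl(U_n(y_0)\leftrightarrow\neg U_n(y_1)\bigr)\wedge\bigl(U_m(y_2)\leftrightarrow\neg U_m(y_3)\bigr)
\]
with the subtuples $y_0y_2$, $y_0y_3$, $y_1y_2$, $y_1y_3$. A colouring is then proper exactly when it is constant on no rectangle $\{a,a'\}\times\{b,b'\}$ with $\rho(a)\ne\rho(a')$ and $\rho(b)\neq\rho(b')$.

If $2^{\aleph_0}=\aleph_1$, then every model has a proper colouring, obtained by pulling back along $\rho$ the map of Lemma \ref{lem:rect}. Otherwise the model $2^\omega$ has none. Theorem \ref{thm:dich} now gives the equivalences for $T=T(T_0,\omega,\F)$. Finally, $T^\sharp$ is recursively axiomatized, so $T$ is recursively enumerable, and hence recursively axiomatizable.
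\end{proof}

This $T$ is the same set of sentences in every forcing extension. So universality, weak thickness and the existence of the core can each be both created and destroyed by forcing.

\subsubsection{Graphs without $4$-Cycles}

We use two known results. The theory of graphs that do not contain a $4$-cycle as a subgraph has a complete model companion \cite[Theorem 1 and its corollary]{CSS}. Every such graph has countable chromatic number \cite{EH}.

Let $T_0$ be this model companion, with edge relation $E$, and let $\F=\{(E(y_0,y_1);y_0,y_1)\}$. Put $T=T(T_0,\omega,\F)$. Every model of $T_0$ has a proper colouring, so $\Core(T)$ does not exist, by Theorem \ref{thm:dich}. The next lemma uses a version of Tutte's construction \cite{Des}.

\begin{lem}\label{lem:tutte}
For every $M$ there is a pc model $N$ such that, for every independent set $I\subseteq X^N$, some embedding $e:M\to N$ has $e(X^M)\cap I=\emptyset$.
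\end{lem}

\begin{proof}
Let $H$ be the graph $X^M$. Take disjoint copies $H_u$ of $H$, for $u\in H$. For each $t\in\prod_uH_u$ add a further copy $H^t=\{u^t\mid u\in H\}$, and join $u^t$ to $t(u)$ for each $u$. Call the resulting graph $G$. Every independent set $I$ misses one of the copies: if $I$ meets every $H_u$, choose $t$ with values in $I$, and then $I$ misses $H^t$.

The graph $G$ has no $4$-cycle. Such a cycle would not lie in one copy, so it would use two of the edges leaving some $H^t$. Its vertices would be $u^t,t(u),v^t,t(v)$ with $u\ne v$. But $t(u)$ is adjacent to neither $v^t$ nor $t(v)$.

Embed $G$ as an induced subgraph in some $X\vDash T_0$. By model completeness each copy of $H$ is an elementary substructure of $X$. Extend each of them to a copy of $M$, with disjoint second sorts. Apply Lemma \ref{lem:glue}(a) and continue the result into a pc model $N$.
\end{proof}

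\begin{proof}[Proof of Theorem \ref{B}(2)]
Suppose that $J$ is homomorphically equivalent to all sufficiently saturated type spaces. Then $J$ continues into every type space, and there is a homomorphism $r:S(M)\to J$ for some $M$. Take $N$ as in Lemma \ref{lem:tutte}, a homomorphism $g:J\to S(N)$, and a symmetric type $p\in S(M)$. Then $q=g(r(p))$ is symmetric. Let $i$ be the colour that $f_q$ gives to some vertex, and put $\D=\D_{C_i'(x,y);\,y=y}$, where $y$ is a single variable. This relation says that no vertex gets colour $i$. It fails for $q$, and hence for $r(p)$.

The vertices of colour $i$ under $f_q$ form an independent set. Let $e:M\to N$ avoid it. Then $\D$ holds for $e^*(q)$, and hence for $r(e^*(q))$. So the endomorphism $r\circ e^*\circ g$ of $J$ sends an element outside $\D$ to an element of $\D$. It is not an embedding.
\end{proof}

\section{Homomorphisms between Type Spaces}\label{sec:stab}

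\subsection{Basic Definitions}

For an $n$-tuple $s$ and a map $\rho:m\to n$, write $s_\rho=(s_{\rho(0)},\dots,s_{\rho(m-1)})$.

\begin{defn}\label{def:LU}
Let $A,B$ be structures in the same one-sorted language. A \textbf{$\mu$-approximation} of $B$ in $A$ assigns to each nonempty finite tuple $s$ from $B$ a $\mu^+$-complete ultrafilter $U_s$ on $A^{|s|}$, in such a way that:
\begin{enumerate}
\item $U_{s_\rho}$ is the image of $U_s$ under $c\mapsto c_\rho$;
\item if $\alpha$ is a first order formula and $B\vDash\alpha(s)$, then $\alpha(A)\in U_s$.
\end{enumerate}
The principle $\LU(\mu)$ says that there is a cardinal $\kappa$ such that every structure in a language of size at most $\mu$ has a $\mu$-approximation in a structure of size at most $\kappa$.
\end{defn}

An approximation embeds $B$ elementarily into the direct limit of the ultrapowers $A^{U_s}$, which is a limit ultrapower in the sense of Keisler \cite{Kei}. This explains the name. For the large cardinal notions below, see \cite{Kan}.

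\begin{prop}\label{prop:lc}
\begin{enumerate}
\item If some $\kappa>\mu$ is strong or strongly compact, then $\LU(\mu)$ holds.
\item If $B$ has a $\mu$-approximation in $A$ and $|B|>|A|$, then there is a measurable cardinal above $\mu$. In particular $\LU(\mu)$ implies that there is one.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A finite structure is approximated in itself by principal ultrafilters. Let $B$ be infinite, with its language in $V_\kappa$. Since $\kappa$ is inaccessible, the first order theory of $B$ has a saturated model $A$ of size $\kappa$.

Suppose $\kappa$ is strong. Take the universe of $B$ to be an ordinal $\lambda$. Choose an elementary $j:V\to W$ with $W$ transitive and critical point $\kappa$, such that $B\in W$ and $j(\kappa)>\lambda$. In $W$, the structure $j(A)$ is a saturated model of the same theory, of size $j(\kappa)$. So there is an elementary embedding $e:B\to j(A)$. Put $U_s=\{Y\mid e(s)\in j(Y)\}$.

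Suppose $\kappa$ is strongly compact. Let $\V$ be a fine $\kappa$-complete ultrafilter on the set of subsets $Z\subseteq B$ of size less than $\kappa$. Choose a partial elementary map $e_Z:Z\to A$ for each $Z$. Let $U_s$ be the image of $\V$ under $Z\mapsto e_Z(s)$, which is defined almost everywhere.

In both cases the $U_s$ are $\kappa$-complete and satisfy the two conditions.

(2) Suppose that $U_b$ is principal for every $b\in B$. Then there are $b\ne b'$ such that $U_b$ and $U_{b'}$ concentrate on the same point $a$. By the first condition $U_{(b,b')}$ concentrates on $(a,a)$, which contradicts the second. So some $U_b$ is a nonprincipal $\mu^+$-complete ultrafilter. Its completeness is a measurable cardinal above $\mu$.
\end{proof}

\subsection{Stabilization}

\begin{lem}\label{lem:extract}
Let $T=T(T_0,\mu,\emptyset)$. If there is a homomorphism $h:S(M)\to S(N)$, then $X^N$ has a $\mu$-approximation in $X^M$.
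\end{lem}

\begin{proof}
Write $A=X^M$ and $B=X^N$. All colourings are proper. For each colouring $f$ of $A$, choose by Lemma \ref{lem:sym} a symmetric type $p_f$ that gives $f$. Let $\hat f$ be the colouring of $B$ given by the symmetric type $h(p_f)$. We claim:
\begin{itemize}
\item[$(*)$] Let $B\vDash\alpha(s)$, let $f_1,\dots,f_n$ be colourings of $A$, and let $s_{\rho_1},\dots,s_{\rho_n}$ be nonempty tuples. Then there is $c\in\alpha(A)$ with $f_l(c_{\rho_l})=\hat f_l(s_{\rho_l})$ for all $l$.
\end{itemize}
Put $i_l=\hat f_l(s_{\rho_l})$ and $\varphi_l(x,y)=C'_{i_l}(x,y_{\rho_l})$. If there is no such $c$, then $\D_{\varphi_1,\dots,\varphi_n;\alpha}$ holds of $p_{f_1},\dots,p_{f_n}$. It therefore holds of their images under $h$, and the parameter $s$ gives a contradiction.

For $Y\subseteq A^{|s|}$, regard the characteristic function $1_Y$ as a colouring, equal to $0$ on tuples of other lengths. Put
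\[
U_s=\{Y\subseteq A^{|s|}\mid\widehat{1_Y}(s)=1\}.
\]
By $(*)$, any finitely many members of $U_s$ have a common point, and $U_s$ contains one of any two complementary sets. So it is an ultrafilter. Applying $(*)$ to $1_{\alpha(A)}$ gives the second condition of Definition \ref{def:LU}. Applying it to $1_Y$ at $s_\rho$ and to the characteristic function of $\{c\mid c_\rho\in Y\}$ at $s$ gives the first.

Finally, let $(Y_i)_{i<\mu}$ partition $A^{|s|}$. Let $f$ be a colouring equal to $i$ on $Y_i$, and put $k=\hat f(s)$. By $(*)$ for $f$ and $1_{Y_k}$, we have $Y_k\in U_s$. So $U_s$ is $\mu^+$-complete.
\end{proof}

\begin{thm}\label{thm:stab}
Every irreducible theory with $|L|\le\mu$ stabilizes if and only if $\LU(\mu)$ holds.
\end{thm}

\begin{proof}
Assume that all these theories stabilize. Up to renaming symbols, there is only a set of theories $T_0$ with $|L_0|\le\mu$. For each of them fix a model $M$ witnessing that $T(T_0,\mu,\emptyset)$ stabilizes, and let $\kappa$ bound the sizes of these models. An infinite structure $B$, once Morleyized, is a model of some $T_0$. It is an elementary substructure of $X^N$ for some pc model $N$. Restrict the approximation of Lemma \ref{lem:extract} to tuples from $B$.

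Conversely, let $\kappa$ witness $\LU(\mu)$ and let $|L|\le\mu$. Choose a pc model $M$ into which all models of $T$ of size at most $\kappa$ continue. Given $N$, regard it as a one-sorted relational structure with predicates for the sorts, and approximate it in a structure $A$ of size at most $\kappa$. Then $A$ is elementarily equivalent to $N$, so its sorts form a model of $T$, which continues into $M$. Push the ultrafilters forward along this homomorphism. We get $\mu^+$-complete ultrafilters $U_s$ on tuples from $M$ which satisfy the first condition of Definition \ref{def:LU}, and the second for positive $\alpha$. For $p\in S_x(M)$ define
\[
h(p)=\bigl\{\varphi(x,s)\bigm|\{c\mid\varphi(x,c)\in p\}\in U_s\bigr\}.
\]
By the first condition, this does not depend on how the parameters are listed. In particular dummy parameters may be added, and $h(p)$ is closed under conjunction.

The set $h(p)$ is finitely satisfiable in $N$. Otherwise $\exists x\,\varphi(x,s)$ fails for some $\varphi(x,s)\in h(p)$, so $s$ satisfies a positive $\alpha\perp\exists x\,\varphi$. Then for $U_s$-almost all $c$ we have both $\alpha(c)$ and $\varphi(x,c)\in p$, which is impossible.

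The set $h(p)$ is maximal. If $\varphi(x,s)\notin h(p)$, then for $U_s$-almost all $c$ there is $\psi_c\perp\varphi$ with $\psi_c(x,c)\in p$. There are at most $\mu$ formulas, so by completeness a single $\psi$ works for almost all $c$. Then $\psi(x,s)\in h(p)$.

Thus $h$ maps $S(M)$ to $S(N)$, and it clearly commutes with restrictions. Suppose that $\D_{\varphi_0,\dots,\varphi_{n-1};\alpha}(p_0,\dots,p_{n-1})$ holds and $s\in\alpha(N)$. The finitely many sets $\{c\mid\varphi_i(x_i,c)\in p_i\}$ cover $\alpha(M)\in U_s$, so one of them lies in $U_s$. Hence $\varphi_i(x_i,s)\in h(p_i)$ for some $i$, and $h$ is a homomorphism.
\end{proof}

The next result completes the proof of Theorem \ref{C}.

\begin{thm}
Let $T_0$ be the theory of an infinite set. Then $T(T_0,\omega,\emptyset)$ stabilizes if and only if there is a measurable cardinal.
\end{thm}

\begin{proof}
If the theory stabilizes, apply Lemma \ref{lem:extract} with $|X^N|>|X^M|$, and then Proposition \ref{prop:lc}(2).

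Conversely, take $M$ such that $X^M$ carries a nonprincipal countably complete ultrafilter $U$. Its tensor powers $U^{\otimes n}$ are countably complete, concentrate on injective tuples, and project onto one another under passage to subtuples. Given $N$, order $X^N$ linearly. We claim that there is an ultrafilter $\V$ on the set of sort-preserving maps $g:N\to M$ such that:
\begin{enumerate}
\item[(i)] if $\alpha$ is positive and $N\vDash\alpha(s)$, then $M\vDash\alpha(g(s))$ for $\V$-almost all $g$;
\item[(ii)] if $s$ is an increasing $n$-tuple from $X^N$, then the image of $\V$ under $g\mapsto g(s)$ is $U^{\otimes n}$.
\end{enumerate}
Finitely many of these requirements reduce to two: $g(s)\in Y$ and $M\vDash\alpha(g(s),g(t))$. Here $s$ is increasing, $Y\in U^{\otimes n}$, $t$ is an injective tuple from $F^N$, and $N\vDash\alpha(s,t)$. Pick an injective $c\in Y$. By Lemma \ref{lem:glue}(a), $M$ and $N$ embed in one total model in which $c$ is identified with $s$. Both embeddings are immersions, so $M\vDash\exists z\,\alpha(c,z)$. The requirements therefore have the finite intersection property, which proves the claim.

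Let $\MM$ be a monster model over $M$ and let $K=\MM^{\V}$. Embed $\MM$ in $K$ diagonally. By (i) and Lemma \ref{lem:pc}(1), we may embed $N$ in $K$ by $b\mapsto[g\mapsto g(b)]$. The group $G=\Aut(\MM/M)$ acts on $K$ coordinatewise and fixes $N$ pointwise. The union $K_0=\MM\cup N$ is a $G$-invariant substructure of $K$. It is a model of $T^\sharp$, because its first sort is infinite. Every pair $(a,c)$ from $K_0$ with $a\in\MM$ has a value, by (ii) and countable completeness.

Choose one element out of each pair of twins in $K$, and complete $K$ by giving the value $+$ to all pairs $(a,c)$ without a value in which $a$ is chosen. Within $K_0$ this affects only pairs with $a\in N$, and $G$ fixes such $a$. So $G$ acts by automorphisms on the resulting completion of $K_0$. Let $h$ be a homomorphism over $N$ from the completion of $K$ to a pc model. By Lemma \ref{lem:pc}(3), applied to the completion of $K_0$, the map
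\[
\tp(a/M)\longmapsto\tp(h(a)/N)\qquad(a\text{ a finite tuple from }\MM)
\]
is well defined. It commutes with restrictions. If $\D_{\varphi_0,\dots,\varphi_{n-1};\alpha}$ holds of the types $\tp(a_i/M)$ and $s\in\alpha(N)$, then $K\vDash\bigvee_i\varphi_i(a_i,s)$ by (i). So the map is a homomorphism $S(M)\to S(N)$.
\end{proof}

\subsection{Remaining Questions}

Theorem \ref{thm:stab} is an exact equivalence, but we have placed the consistency strength of $\LU(\omega)$ only between that of a measurable cardinal and that of a strong cardinal. A related question about tall cardinals is asked in \cite[Question 8.11]{GO}. Also, Theorem \ref{thm:criterion} characterizes universality. For colouring theories this is the same as the existence of the core, by Theorem \ref{thm:dich}, but we make no such claim for arbitrary $T$.

\end{document}
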